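\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[Convergence of formal maps between generic submanifolds]{A short proof of the convergence of formal maps between generic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\begin{abstract}
Let $M$ and $M'$ be real-analytic generic submanifolds of the same dimension in $\C^N$, with $M$ minimal and $M'$ holomorphically nondegenerate. Suny\'e proved that a formal map sending $M$ into $M'$ converges if its Jacobian is not identically zero. We give a short and elementary proof of this theorem, which needs neither Artin's approximation theorem nor explicit reflection identities. We restrict the map to curves, and we show with the implicit function theorem that every divergent series in one variable is detected by a derivation obeying the analytic chain rule.
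\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the convergence of formal maps between real-analytic generic submanifolds of $\C^N$. By a formal holomorphic map $H:(\C^N,p)\to(\C^N,p')$ we mean an $N$-tuple of formal power series in $Z-p$ with constant term $p'$. Its Jacobian determinant is denoted by $\Jac H$. Two conditions on a germ $(M,p)$ of a generic submanifold play a role. The germ is \emph{minimal} if no submanifold of $M$ through $p$ has smaller dimension and the same complex tangent spaces as $M$. It is \emph{holomorphically nondegenerate}, in the sense of Stanton \cite{Sta96}, if no nonzero germ at $p$ of a holomorphic vector field is tangent to $M$.

The subject goes back to Chern and Moser \cite{CM74}, who dealt with formal equivalences of Levi-nondegenerate hypersurfaces. For a minimal source and a holomorphically nondegenerate target, convergence was obtained by Baouendi, Mir and Rothschild \cite{BMR02} for finite maps, and by Mir \cite{Mir02} when $\Jac H\not\equiv0$ and the target is real-algebraic. The general statement is due to Suny\'e \cite[Theorem 1.1]{Sun09}.

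\begin{Thm}\label{t:main}
Let $(M,p)$ and $(M',p')$ be germs of real-analytic generic submanifolds of $\C^{n+d}$, both of codimension $d$, with $M$ minimal at $p$ and $M'$ holomorphically nondegenerate at $p'$. If a formal holomorphic map $H:(\C^{n+d},p)\to(\C^{n+d},p')$ sends $M$ into $M'$ and $\Jac H\not\equiv0$, then $H$ converges.
\end{Thm}

Lamel and Mir \cite{LM17,LM18} have since developed a convergence theory for much more general targets, in which the divergence of a map gives rise to deformations of it. Their survey \cite{LM19} describes these developments.

Our purpose is to give a simpler proof of Theorem \ref{t:main}. As in \cite{BER00} and the later work just mentioned, we propagate the convergence of $H$ and its derivatives from each Segre set to the next. The simplification lies in this step. Suny\'e carries it out with Juhlin's explicit reflection identities and uniqueness theorem \cite{Juh09}, together with Artin's approximation theorem \cite{Art68}. The propagation argument of Lamel and Mir also rests on Artin's theorem. We work instead along one curve at a time. For a divergent series $\varphi$ in one variable, the implicit function theorem yields a derivation $D$ which kills the convergent series, obeys the analytic chain rule, and does not kill $\varphi$. We apply $D$ to the identity expressing that $H$ sends $M$ into $M'$. The result is a homogeneous linear system, and holomorphic nondegeneracy says that it has only the zero solution. No jet of $H$ has to be truncated, approximated or expressed by a formula. Apart from normal coordinates and textbook facts, the only result used without proof is the minimality criterion of Baouendi, Ebenfelt and Rothschild, which concerns $M$ alone.

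Several ideas are borrowed. Lemma \ref{l:param} is a one-variable form of P\l oski's parametrization theorem, and differentiating in the parameters to prove convergence appears in \cite[Corollary 1]{Plo15}. The rescalings in Lemmas \ref{l:tests} and \ref{l:param} are those of Tougeron's implicit function theorem \cite{Tou72}. Derivations compatible with holomorphic functions were used by Wilkie \cite{Wil08} to describe analytic dependence in model theory. Our use of $D$ can be seen as an infinitesimal version of the deformation principle of Lamel and Mir.

Section \ref{s:prelim} fixes the notation and proves two standard lemmas. The derivation $D$ is constructed in Section \ref{s:der}, and Theorem \ref{t:main} is proved in Section \ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

We begin with the geometric setting, and then record the consequences of the nondegeneracy assumptions and two tests for convergence.

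For a power series $h$, we write $\bar h$ for the series with conjugate coefficients. Subscript variables denote partial derivatives or Jacobian matrices. Ranks of matrices of power series are taken over the field of fractions. A \emph{curve} is a germ of a holomorphic map $(\C,0)\to(\C^k,0)$, possibly constant, whose variable is always called $s$.

Put $N=n+d$, $p=p'=0$, and write $Z=(z,w)$ and $\zeta=(\chi,\tau)$ for points of $\C^n\times\C^d$. In normal coordinates \cite[\S4.2]{BERbook}, $M$ is given by $w=Q(z,\bar Z)$, where $Q\in\C\{z,\zeta\}^d$ satisfies $Q(z,0,\tau)=Q(0,\chi,\tau)=\tau$. The complexification of $M$ is
\[
\M=\{(Z,\zeta):\ w=Q(z,\zeta)\}.
\]
As $M$ is real, $\M$ is invariant under $(Z,\zeta)\mapsto(\bar\zeta,\bar Z)$. Thus, if $(\gamma,\eta)$ is a curve in $\M$, so is $(\bar\eta,\bar\gamma)$. We describe $M'$ in the same way by $Q'(z',\zeta')$. Define $f\in\C[[z,\zeta]]^n$ and $g\in\C[[z,\zeta]]^d$ by
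\[
\big(f(z,\zeta),g(z,\zeta)\big)=H\big(z,Q(z,\zeta)\big).
\]
That $H$ sends $M$ into $M'$ means that
\begin{equation}\label{e:map}
g(z,\zeta)=Q'\big(f(z,\zeta),\bar H(\zeta)\big).
\end{equation}

The Segre maps $v^j:(\C^{nj},0)\to(\C^N,0)$ are defined by $v^0=0$ and
\begin{equation}\label{e:segre}
v^{j+1}(z,\xi)=\big(z,Q(z,\bar v^j(\xi))\big),\qquad z\in\C^n,\ \xi\in\C^{nj}.
\end{equation}
The minimality criterion \cite[\S10.5]{BERbook} (see also \cite[Theorem 1.1]{BER03}) states that \emph{if $M$ is minimal at $0$, then the Jacobian matrix of $v^j$ has rank $N$ for some $j$}.

From now on $M$, $M'$ and $H$ are as in Theorem \ref{t:main}. The first lemma is well known, and its second part is essentially Stanton's criterion \cite{Sta96}.

\begin{Lem}\label{l:nondeg}
{\rm(i)} We have $\det f_z\not\equiv0$.

{\rm(ii)} Among the rows of the $d\times N$ matrices $\partial_{z'}^\alpha Q'_{\zeta'}$, $\alpha\in\N^n$, there are $N$ which form a matrix $A(z',\zeta')$ with $\det A(f(z,\zeta),\bar H(\zeta))\not\equiv0$.
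\end{Lem}

\begin{proof}
(i) Setting $\chi=0$ shows that $(\Jac H)(z,Q(z,\zeta))\not\equiv0$. Hence the matrix $\binom{f_z}{g_z}=H_Z(z,Q)\binom{I}{Q_z}$ has rank $n$. By \eqref{e:map} we have $g_z=Q'_{z'}(f,\bar H)f_z$, so $f_z$ already has rank $n$.

(ii) Suppose that these rows, evaluated at $z'=0$, have rank less than $N$. Then they all annihilate some nonzero $b\in\C\{\zeta'\}^N$, that is, $Q'_{\zeta'}(z',\zeta')\,b(\zeta')\equiv0$. The vector field $\sum b_j(\bar Z')\,\partial/\partial\bar Z'_j$ therefore kills $w'-Q'(z',\bar Z')$ and is tangent to $M'$. So is its conjugate, which is holomorphic and nonzero, a contradiction. We can thus choose $A$ with $\delta:=\det A\not\equiv0$.

The map $\Psi(z,\zeta)=(f(z,\zeta),\bar H(\zeta))$ has Jacobian $\det f_z\cdot\Jac\bar H\not\equiv0$. If $\delta\circ\Psi$ were zero, the chain rule would give the same for the first derivatives of $\delta$, and then for all its derivatives. All Taylor coefficients of $\delta$ would vanish, which is not the case.
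\end{proof}

The two tests below are classical; see Zorn \cite{Zor47} for the first, and Eakin and Harris \cite{EH77} for the second. We include proofs since they are short.

\begin{Lem}\label{l:tests}
Let $h\in\C[[x]]$, $x=(x_1,\dots,x_q)$. Each of the following conditions implies that $h$ converges.
\begin{enumerate}
\item[(i)] For every $a\in\C^q$, the series $h(sa)$ converges.
\item[(ii)] The series $h\circ v$ converges for some holomorphic germ $v:(\C^k,0)\to(\C^q,0)$ whose Jacobian matrix $dv$ has rank $q$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Let $h_l$ be the homogeneous part of $h$ of degree $l$. The closed sets $\{x:|h_l(x)|\le m^l\text{ for all }l\ge1\}$, $m\in\N$, cover $\C^q$. By Baire's theorem, one of them contains a ball $|x-a|\le r$ with $r>0$. For $|x|\le r$ and $l\ge1$, the maximum principle gives
\[
|h_l(x)|\le\max_{|\lambda|=1}|h_l(x+\lambda a)|=\max_{|\lambda|=1}|h_l(a+x/\lambda)|\le m^l.
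\]
Hence $\sum h_l$ converges uniformly near $0$.

(ii) Choose $a\in\C^k$ such that some $q\times q$ minor of $dv(sa)$ has finite order $e$ in $s$. Cramer's rule gives a convergent $k\times q$ matrix $B(s)$ with $dv(sa)B(s)=s^eI$. By Taylor's formula,
\[
v\big(sa+s^{e+1}B(s)x\big)=v(sa)+s^{2e+1}\big(x+sR(s,x)\big)
\]
with $R$ convergent. Since $(s,x)\mapsto(s,x+sR(s,x))$ is a germ of a biholomorphism, the series $h(v(sa)+s^{2e+1}x)$ converges. Its coefficient of $s^{(2e+1)|\alpha|}x^\alpha$ is $\partial^\alpha h(0)/\alpha!$. These numbers are therefore bounded by $C^{|\alpha|+1}$ for some $C$.
\end{proof}

\section{Divergent series and derivations}\label{s:der}

This section involves no CR geometry. Let $K=\C((s))$ be the field of fractions of $\C[[s]]$. For any finite set of variables $x$, we view $\C[[s,x]]$ as a subring of the integral domain $K[[x]]$. A derivation $D:\C[[s]]\to K$ extends to a derivation $\C[[s,x]]\to K[[x]]$ by
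\[
D\Big(\sum_\alpha y_\alpha(s)x^\alpha\Big)=\sum_\alpha(Dy_\alpha)\,x^\alpha ,
\]
and it acts on vectors componentwise. The goal of the section is the following result.

\begin{Pro}\label{p:der}
Let $\varphi\in\C[[s]]$ be divergent. There is a derivation $D:\C[[s]]\to K$, vanishing on $\C\{s\}$, such that $D\varphi\ne0$ and
\begin{equation}\label{e:chain}
D\big(P(Y)\big)=\sum_{i=1}^mP_{y_i}(Y)\,DY_i
\end{equation}
for all $P\in\C\{y_1,\dots,y_m\}$ and all $Y\in\C[[s,x]]^m$ with $Y(0)=0$.
\end{Pro}

The proof relies on the fact that finitely many formal series in $s$ can be written as convergent functions of independent ones.

\begin{Lem}\label{l:param}
For every finite subset $S$ of $s\C[[s]]$, there are $r\ge0$ and $u(s)\in(s\C[[s]])^r$ such that the substitution
\[
\C\{s,u_1,\dots,u_r\}\longrightarrow\C[[s]],\qquad P\longmapsto P(s,u(s)),
\]
is injective and its image contains $S$.
\end{Lem}

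\begin{proof}
The image contains $S$ if $u(s)$ lists the elements of $S$. Among all $u(s)$ for which the image contains $S$, choose one with $r$ minimal. Suppose that the kernel is not zero, and let $P$ be a nonzero element of it of least order at the origin. Some first derivative of $P$ is nonzero and has smaller order, so it is not in the kernel. Since $P_s+P_u\cdot du/ds$ vanishes at $(s,u(s))$, the vector $P_u(s,u(s))$ is not zero. After reordering the $u_j$, we have
\[
P_u(s,u(s))=c\,s^e+O(s^{e+1}),\qquad c\in\C^r,\quad c_r\ne0.
\]
Write $u(s)=\pi(s)+s^{e+1}t(s)$, with $\pi$ polynomial and $t(0)=0$. Then also $P_u(s,\pi(s))=c\,s^e+O(s^{e+1})$. For new variables $t=(t_1,\dots,t_r)$, Taylor's formula gives
\[
P\big(s,\pi(s)+s^{e+1}t\big)=P(s,\pi(s))+s^{2e+1}\big(c\cdot t+sR(s,t)\big)
\]
with $R$ convergent. The left side vanishes for $t=t(s)$. So $P(s,\pi(s))$ is divisible by $s^{2e+2}$, and we may absorb it into $R$. We are left with
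\[
c\cdot t(s)+sR(s,t(s))=0 .
\]
By the implicit function theorem, $t_r(s)$ is a convergent power series in $s,t_1(s),\dots,t_{r-1}(s)$. The same is then true of $u(s)$ and of the elements of $S$. This contradicts the minimality of $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:der}]
Let $E$ be the $K$-vector space with one basis element $[y]$ for each $y\in\C[[s]]$. Consider the vectors
\begin{equation}\label{e:rel}
[P(s,y)]-\sum_{i=1}^mP_{y_i}(s,y)\,[y_i],
\end{equation}
where $m\ge0$, $P$ is a convergent series in $m+1$ variables, and $y_1,\dots,y_m\in s\C[[s]]$. We claim that $[\varphi]$ is not in their span.

Take finitely many of these vectors. Apply Lemma \ref{l:param} to the set consisting of $\varphi-\varphi(0)$ and the $y_i$ that occur in them, and let $\mathcal A$ be the image of the substitution. It contains $\varphi$, these $y_i$, and the corresponding series $P(s,y)$. By injectivity, the operators $\partial/\partial u_j$ of $\C\{s,u\}$ induce maps $\partial_j:\mathcal A\to\mathcal A$, and these obey the chain rule. Since $\varphi$ diverges, its preimage in $\C\{s,u\}$ depends on some $u_j$, and then $\partial_j\varphi\ne0$. Define a linear form on $E$ by sending $[y]$ to $\partial_jy$ if $y\in\mathcal A$, and to $0$ otherwise. It kills the chosen vectors but not $[\varphi]$. This proves the claim.

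Consequently, some linear form $\ell:E\to K$ kills all the vectors \eqref{e:rel} but not $[\varphi]$. Put $Dy=\ell([y])$. Taking $m=0$ in \eqref{e:rel} shows that $D$ vanishes on $\C\{s\}$. Taking for $P$ the polynomials $a+y_1$, $a+y_1+y_2$ and $(a+y_1)(b+y_2)$, with $a,b\in\C$, shows that $D$ is a derivation. Moreover, \eqref{e:chain} holds whenever $Y$ does not depend on $x$.

For general $Y$, write $Y=y+T$ with $y=Y(s,0)$. Each monomial in $x$ occurs in only finitely many terms of the sum $P(Y)=\sum_\beta\partial^\beta P(y)\,T^\beta/\beta!$, so we may apply $D$ term by term. This gives
\[
D\big(P(Y)\big)=\sum_{i=1}^m\Big(\sum_\beta\partial^\beta P_{y_i}(y)\frac{T^\beta}{\beta!}\Big)(Dy_i+DT_i)=\sum_{i=1}^mP_{y_i}(Y)\,DY_i.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We first show that convergence passes from one component of a curve in $\M$ to the other, and then iterate along the Segre maps.

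\subsection{Convergence along curves}

We say that $H$ \emph{converges along} a curve $\gamma$ in $\C^N$ if $(\partial^\alpha H)\circ\gamma$ converges for every $\alpha\in\N^N$. By Taylor's formula, this means that the components of $H(\gamma(s)+Z)$ belong to $\C\{s\}[[Z]]$, the ring of formal series in $Z$ with coefficients in $\C\{s\}$.

\begin{Pro}\label{p:step}
Let $(\gamma,\eta)$ be a curve in $\M$. If $H$ converges along $\gamma$, then $\bar H$ converges along $\eta$.
\end{Pro}

\begin{proof}
Write $\gamma=(\gamma_1,Q(\gamma_1,\eta))$, and set
\[
(\tilde f,\tilde g)=(f,g)\big(\gamma_1(s)+z,\eta(s)+\zeta\big),\qquad Y=\bar H\big(\eta(s)+\zeta\big).
\]
By \eqref{e:map}, we have $\tilde g=Q'(\tilde f,Y)$. Also $(\tilde f,\tilde g)=H(\gamma(s)+\theta)$, where
\[
\theta=\big(z,\ Q(\gamma_1+z,\eta+\zeta)-Q(\gamma_1,\eta)\big)
\]
is convergent and vanishes for $(z,\zeta)=0$. The hypothesis therefore shows that the components of $\tilde f$ and $\tilde g$ lie in $\C\{s\}[[z,\zeta]]$. Finally, setting $s=0$ and using Lemma \ref{l:nondeg}, we see that
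\begin{equation}\label{e:dets}
\det\tilde f_z\ne0,\qquad\det A(\tilde f,Y)\ne0 .
\end{equation}

Suppose that a component of $Y$, expanded in powers of $\zeta$, has a divergent coefficient $\varphi(s)$. Let $D$ be given by Proposition \ref{p:der}, with $x=(z,\zeta)$. Then $D\tilde f=0$ and $D\tilde g=0$, while $DY$ is a nonzero element of $K[[\zeta]]^N$. Applying $D$ to $\tilde g=Q'(\tilde f,Y)$, we obtain
\begin{equation}\label{e:lin}
Q'_{\zeta'}(\tilde f,Y)\,DY=0\qquad\text{in }K[[z,\zeta]]^d .
\end{equation}
Let $L(z',\zeta')$ be any row of convergent series with $L(\tilde f,Y)\,DY=0$. Since $Y$ and $DY$ do not depend on $z$, differentiation in $z_k$ gives
\[
\sum_{j=1}^n\frac{\partial\tilde f_j}{\partial z_k}\;L_{z'_j}(\tilde f,Y)\,DY=0,\qquad k=1,\dots,n.
\]
As $\det\tilde f_z\ne0$, it follows that $L_{z'_j}(\tilde f,Y)\,DY=0$ for every $j$. Starting from \eqref{e:lin}, we conclude by induction that $(\partial_{z'}^\alpha Q'_{\zeta'})(\tilde f,Y)\,DY=0$ for all $\alpha$. In particular $A(\tilde f,Y)\,DY=0$, and \eqref{e:dets} forces $DY=0$. This is a contradiction.
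\end{proof}

\subsection{Iteration along the Segre maps}

\begin{proof}[Proof of Theorem \ref{t:main}]
We show by induction on $j$ that $H$ converges along $v^j\circ\sigma$ for every curve $\sigma$ in $\C^{nj}$. For $j=0$, the series in question are the constants $\partial^\alpha H(0)$. Assume the assertion for $j$, and let $\sigma=(\sigma_1,\sigma_2)$ be a curve in $\C^n\times\C^{nj}$. By \eqref{e:segre}, the curve $(v^{j+1}\circ\sigma,\ \bar v^j\circ\sigma_2)$ lies in $\M$. Hence so does $(v^j\circ\bar\sigma_2,\ \bar v^{j+1}\circ\bar\sigma)$. By the induction hypothesis and Proposition \ref{p:step}, $\bar H$ converges along $\bar v^{j+1}\circ\bar\sigma$. Conjugating the coefficients gives the assertion for $j+1$.

Taking $\sigma(s)=sa$ and applying Lemma \ref{l:tests}(i), we find that $H\circ v^j$ converges for every $j$. Since $M$ is minimal, the Jacobian matrix of some $v^j$ has rank $N$. By Lemma \ref{l:tests}(ii), $H$ converges.
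\end{proof}

\begin{thebibliography}{99}

\bibitem{Art68}
{\sc M. Artin} --- On the solutions of analytic equations. {\em Invent. Math.} {\bf 5} (1968), 277--291.

\bibitem{BERbook}
{\sc M.S. Baouendi, P. Ebenfelt, L.P. Rothschild} --- {\em Real Submanifolds in Complex Space and Their Mappings}. Princeton Math. Series {\bf 47}, Princeton Univ. Press, 1999.

\bibitem{BER00}
{\sc M.S. Baouendi, P. Ebenfelt, L.P. Rothschild} --- Convergence and finite determination of formal CR mappings. {\em J. Amer. Math. Soc.} {\bf 13} (2000), 697--723.

\bibitem{BER03}
{\sc M.S. Baouendi, P. Ebenfelt, L.P. Rothschild} --- Dynamics of the Segre varieties of a real submanifold in complex space. {\em J. Algebraic Geom.} {\bf 12} (2003), 81--106.

\bibitem{BMR02}
{\sc M.S. Baouendi, N. Mir, L.P. Rothschild} --- Reflection ideals and mappings between generic submanifolds in complex space. {\em J. Geom. Anal.} {\bf 12} (2002), 543--580.

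\bibitem{CM74}
{\sc S.S. Chern, J.K. Moser} --- Real hypersurfaces in complex manifolds. {\em Acta Math.} {\bf 133} (1974), 219--271.

\bibitem{EH77}
{\sc P.M. Eakin, G.A. Harris} --- When $\Phi(f)$ convergent implies $f$ is convergent. {\em Math. Ann.} {\bf 229} (1977), 201--210.

\bibitem{Juh09}
{\sc R. Juhlin} --- Determination of formal CR mappings by a finite jet. {\em Adv. Math.} {\bf 222} (2009), 1611--1648.

\bibitem{LM17}
{\sc B. Lamel, N. Mir} --- Convergence of formal CR mappings into strongly pseudoconvex Cauchy--Riemann manifolds. {\em Invent. Math.} {\bf 210} (2017), 963--985.

\bibitem{LM18}
{\sc B. Lamel, N. Mir} --- Convergence and divergence of formal CR mappings. {\em Acta Math.} {\bf 220} (2018), 367--406.

\bibitem{LM19}
{\sc B. Lamel, N. Mir} --- Formal versus analytic CR mappings. {\em Ann. Polon. Math.} {\bf 123} (2019), 387--422.

\bibitem{Mir02}
{\sc N. Mir} --- On the convergence of formal mappings. {\em Comm. Anal. Geom.} {\bf 10} (2002), 23--59.

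\bibitem{Plo15}
{\sc A. P\l oski} --- Formal and convergent solutions of analytic equations. arXiv:1505.04709 (2015).

\bibitem{Sta96}
{\sc N. Stanton} --- Infinitesimal CR automorphisms of real hypersurfaces. {\em Amer. J. Math.} {\bf 118} (1996), 209--233.

\bibitem{Sun09}
{\sc J.-C. Suny\'e} --- On formal maps between generic submanifolds in complex space. {\em J. Geom. Anal.} {\bf 19} (2009), 944--962; arXiv:0906.1955.

\bibitem{Tou72}
{\sc J.-C. Tougeron} --- {\em Id\'eaux de fonctions diff\'erentiables}. Springer, 1972.

\bibitem{Wil08}
{\sc A.J. Wilkie} --- Some local definability theory for holomorphic functions. In {\em Model Theory with Applications to Algebra and Analysis, Vol. 1}, Cambridge Univ. Press, 2008, 197--213.

\bibitem{Zor47}
{\sc M.A. Zorn} --- Note on power series. {\em Bull. Amer. Math. Soc.} {\bf 53} (1947), 791--792.

\end{thebibliography}

\end{document}
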